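\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\num}[1]{\par\vspace{5mm}\noindent (#1)\ }
\newcommand{\sect}[1]{\par\vspace{9mm}\noindent\textbf{#1}\par\nopagebreak}
\newcommand{\pf}{\par\vspace{3mm}\noindent\textit{Proof:}\ }
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\begin{center}
{\Large\sc Exponential sums and critical points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\sect{0. Introduction.}

\num{0.1} Throughout, $k$ is a field of characteristic $p$ with $q$
elements, $K$ is an algebraic closure of $k$, and
$\psi:\mathbf{F}_p\to\mathbf{C}^*$ is a non-trivial character. Varieties
are taken over $K$. To a polynomial $f\in k[x_1,\dots,x_n]$ one attaches
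the sum
\[
S(\psi,f)=\sum_{x\in k^n}\psi(\mathrm{Tr}_{k/\mathbf{F}_p}f(x)).
\]
Choose a prime $l\neq p$ and view $\psi$ as taking values in a finite
extension $E$ of $\mathbf{Q}_l$. For a regular function $h$ on a scheme
of characteristic $p$, the covering $w^p-w=h$ and the character $\psi$
define a lisse $E$-sheaf $\F(h)$ of rank one, and
$\F(h+h')\simeq\F(h)\otimes\F(h')$. The trace formula
\cite[Sommes trig.]{SGA45} reads
\[
S(\psi,f)=\sum_i(-1)^i\,\mathrm{Tr}(\mathrm{Frob},H^i_c(\A^n,\F(f))).
\]

\num{0.2} Write $f=f_d+f_{d-1}+\cdots$, with $f_i$ a form of degree $i$
and $f_d\ne0$, and let $X\subset\PP^{n-1}$ be the subscheme $f_d=0$. For
$X$ smooth and $p\nmid d$, Deligne \cite[(8.4)]{W1}, \cite[(3.7)]{W2}
showed that the cohomology above lies in degree $n$, is pure, and has
dimension $(d-1)^n$. Garc\'{\i}a L\'opez \cite{GL} extended this to
hypersurfaces $X$ with singularities of the following kind.

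\vspace{3mm}
\noindent\textit{Definition:} A singular point $\xi\in X$ is
\textit{weighted homogeneous of total degree $\delta$} if the henselian
local ring $\OO^h_{X,\xi}$ is $K$-isomorphic to
$K\{y_1,\dots,y_{n-1}\}/(g)$, where $g$ is a polynomial satisfying
\[
g(\lambda^{\alpha_1}y_1,\dots,\lambda^{\alpha_{n-1}}y_{n-1})
=\lambda^{\delta}g(y_1,\dots,y_{n-1})
\]
for some positive integers $\alpha_i$. The braces denote the
henselization of the polynomial ring at the origin. The \textit{Milnor
number} of $\xi$ is the dimension of
$K\{y_1,\dots,y_{n-1}\}/(\partial g/\partial y_1,\dots,
\partial g/\partial y_{n-1})$.

\vspace{3mm}
\noindent The purpose of this note is to give a short proof of his
result.

\num{0.3} \textbf{Theorem} (Garc\'{\i}a L\'opez \cite[(0.4)]{GL}):
{\itshape Suppose that:
\begin{enumerate}
\item $X$ has finitely many singular points $\xi_1,\dots,\xi_s$, and
$\xi_i$ is weighted homogeneous, with total degree $\delta_i$ and Milnor
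number $\mu_i$.
\item $f_{d-1}$ vanishes at none of the $\xi_i$.
\item $p$ does not divide $d(d-1)\delta_1\cdots\delta_s$.
\end{enumerate}
Put $M=(d-1)^n-\sum_{i=1}^s\mu_i$. Then $H^i_c(\A^n,\F(f))=0$ for
$i\neq n$, and $H^n_c(\A^n,\F(f))$ is pure of weight $n$ and has
dimension $M$. In particular,
\[
|S(\psi,f)|\le M\,q^{n/2}.
\]}

\num{0.4} \textit{Example:} For $f=x^2y+y^2$ and $p>3$, the only
singularity of $X$ is a double point, so $M=4-1=3$. Here one can check
the bound directly. Since $f=(y+x^2/2)^2-x^4/4$, the sum is a Gauss sum
times a quartic sum in one variable, and Weil's estimate gives $3q$.

\num{0.5} The proof in \cite{GL} deforms $f$ to $f_d+x_n^{d-1}$ and shows
that the direct images of the constant sheaf under this map are tame at
infinity. Vanishing and purity then come from a result of Denef and
Loeser \cite{DL}. The dimension is reduced by a formula of Katz
\cite{ES} to the Euler characteristic of $X$, which requires a smoothing
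of $X$, a second tameness argument, and Deligne's formula for the Milnor
number. Adolphson and Sperber \cite{AS2,AS3} prove the $p$-adic analogue
of the vanishing and of the dimension formula, without purity, by
comparing two spectral sequences. They allow the second form of $f$ to
have degree less than $d-1$, and purity in that setting is treated by
Rojas-Le\'on \cite{RL}. (We have not had the text of \cite{RL} at hand,
and make no detailed comparison with it.)

Of the steps in \cite{GL} we keep only the use of a family of polynomials
with locally constant cohomology, which goes back to Deligne. Our proof
rests on the following observation. Near a point at infinity, a change of
the lower order terms of $f$ can be undone by a change of coordinates
(section 1). On the other hand, a suitable change of these terms twists
the nearby cycles by an arbitrary character from an infinite list, and a
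finite-dimensional representation contains only finitely many
characters. So points at infinity contribute nothing. Used once, this
argument gives vanishing and purity (section 2). Used again, it shows
that the dimension is the number of critical points of a general member
of the family, and B\'ezout's theorem counts these (section 3). We need
no tameness theorem, Swan conductor, Euler characteristic formula or
Fourier transform, and we do not assume the case of smooth $X$.

Localizing at the critical points is the method of stationary phase,
whose $l$-adic version is due to Laumon \cite{La} (see also \cite{TL}).
We borrow the idea but none of the theorems. Translations are used in a
similar spirit for the Fourier kernel in \cite[\S2.4]{KL}, and symmetries
of a germ are used to restrict the action of inertia in \cite{ES} and
\cite[(2.2)]{GL}.

\num{0.6} We use the following general facts. As usual, those proved for
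finite coefficients are applied to $E$-sheaves by passing to the limit.

\vspace{2mm}
\noindent (A) \textit{Degrees and weights.} One has $H^i(\A^n,\F(f))=0$
for $i>n$ (Artin, \cite[XIV]{SGA4}) and dually $H^i_c(\A^n,\F(f))=0$ for
$i<n$. The weights of $H^i_c$ are $\le i$ and those of $H^i$ are $\ge i$
\cite[(3.3.4), (3.3.5)]{W2}.

\vspace{2mm}
\noindent (B) \textit{Local acyclicity} \cite[Th.\ finitude, (2.16) and
Appendix]{SGA45}. This property is \'etale local on the source. It holds
for a smooth morphism and a lisse sheaf, and also for a projection
$B\times Y\to B$ and a constructible sheaf pulled back from $Y$. If a
proper morphism $\pi$ is locally acyclic for a constructible sheaf $\G$,
then the sheaves $R^i\pi_*\G$ are lisse.

\vspace{2mm}
\noindent (C) \textit{Nearby cycles} \cite[XIII, \S2.1]{SGA7},
\cite[Th.\ finitude, (3.2)]{SGA45}. Let $T=\Spec K\{t\}$, let $\bar\eta$
be the spectrum of a separable closure of its function field, let $I$ be
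the Galois group, and let $P\subset I$ be the wild inertia group. Let
$t:Y\to\A^1$ be a morphism of varieties with fiber $Y_0$ over $0$, and
let $\G$ be a constructible sheaf on $Y-Y_0$. There is a bounded
constructible complex $R\Psi(\G)$ on $Y_0$ whose stalk at a closed point
$x$ has cohomology
\[
\Psi^i_x(\G)=H^i(Y_{(x)}\times_T\bar\eta,\,\G),\qquad
Y_{(x)}=\Spec\OO^h_{Y,x}.
\]
These are finite-dimensional representations of $I$. If $t$ is proper,
then $H^i(Y_{\bar\eta},\G)=H^i(Y_0,R\Psi(\G))$. If $\Psi^i_x(\G)^P=0$ for
all $i$, then $H^i(Y_{(x)}-Y_0,\G)=0$ for all $i$. This last assertion
follows from the Hochschild--Serre spectral sequence, because $P$ is a
pro-$p$-group and $l\neq p$.

\sect{1. A normal form at infinity.}

\num{1.1} From now on $f$ satisfies the hypotheses of (0.3). By iii),
$d\ge2$ and $p$ is odd. Let $W$ be the $K$-vector space of polynomials
\[
h=af_d+h_{d-1}+\dots+h_0\qquad(a\in K,\ h_i\text{ a form of degree }i).
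\]
Let $S\subset W$ be the open subset where $a\neq0$ and $h_{d-1}$ vanishes
at none of the $\xi_i$. It is irreducible, contains $f$, and is stable
under multiplication by non-zero scalars and under addition of constants.

Let $V_\infty\simeq\PP^{n-1}$ be the hyperplane at infinity of $\PP^n$.
We write $j$ for the inclusion $\A^n\hookrightarrow\PP^n$ and for its
base changes.

\num{1.2} Fix a closed point $\xi\in V_\infty$, and number the variables
so that the form $x_n$ does not vanish at $\xi$. The functions
$z_0=1/x_n$ and $x_i/x_n$ ($i<n$) identify a neighborhood of $\xi$ in
$\PP^n$ with $\A^1\times\A^{n-1}$. Here $V_\infty$ is given by $z_0=0$,
and we extend functions from $V_\infty$ by means of the second
projection. Put $\varphi=f_d/x_n^d$. Choose a regular system of
parameters $z_1,\dots,z_{n-1}$ of $\OO^h_{V_\infty,\xi}$, and define a
Laurent polynomial $N_\xi(y_0,\dots,y_{n-1})$, as follows:
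\[
\begin{array}{llll}
\text{a)}&\xi\notin X:&\varphi\text{ is a unit},&N_\xi=y_0^{-d};\\[1mm]
\text{b)}&\xi\in X\text{ smooth}:&\varphi=z_1,&N_\xi=y_0^{-d}y_1;\\[1mm]
\text{c)}&\xi\in X\text{ singular}:&\varphi=u\,g(z),&
N_\xi=y_0^{-d}g(y)+y_0^{1-d}.
\end{array}
\]
In c), $g$ is the polynomial of (0.2), evaluated at the variables with
indices $1,\dots,n-1$, and $u$ is a unit. To find the $z_i$ in this case,
lift the generators of $\OO^h_{X,\xi}$ given by (0.2). The lifts are
regular parameters because $\varphi$ lies in the square of the maximal
ideal. Both $\varphi$ and $g(z)$ then generate the kernel of
$\OO^h_{V_\infty,\xi}\to\OO^h_{X,\xi}$, so they differ by a unit.

\num{1.3} \textbf{Lemma:} {\itshape Let $B$ be a smooth variety, $b\in B$
a closed point, and $R=\OO^h_{B\times\PP^n,(b,\xi)}$. Let $h:B\to S$ be a
morphism, regarded as a function on $B\times\A^n$. Then the ideal
$(z_0,\dots,z_{n-1})$ of $R$ has generators $y_0,\dots,y_{n-1}$ such that
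$y_0$ is a unit multiple of $z_0$ and
\[
h=N_\xi(y_0,\dots,y_{n-1}).
\]
In particular, for any two such morphisms $h,h'$ there is a
$B$-automorphism of $\Spec R$ which preserves the divisor at infinity and
carries $h$ to $h'$.}

\pf We have $h=z_0^{-d}(a\varphi+z_0v)$, where $a\in R$ is a unit and
$v\in R$ is congruent to $h_{d-1}/x_n^{d-1}$ modulo $z_0$. Since $R$ is
strictly henselian, its units have roots of every order prime to $p$.

In case a), put $y_0=z_0(a\varphi+z_0v)^{-1/d}$. In case b), put
$y_1=az_1+z_0v$. In both cases put $y_i=z_i$ for the other indices.

In case c), $v$ is a unit by the definition of $S$. Put
$y_0=z_0v^{-1/(d-1)}$. Then
\[
h=y_0^{-d}\,u'g(z_1,\dots,z_{n-1})+y_0^{1-d},\qquad u'=au\,(y_0/z_0)^d.
\]
Write the unit $u'$ as $\rho^{\delta}$ and put $y_i=\rho^{\alpha_i}z_i$
for $i\ge1$. Then $u'g(z)=g(y)$, as required.

The $y_i$, together with local parameters of $B$ at $b$, form a regular
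system of parameters of $R$. So there is a $B$-automorphism sending the
$y_i$ constructed for $h$ to those constructed for $h'$. $\Box$

\vspace{3mm}
\noindent Cases a) and b) are Deligne's \cite[(3.7.3)]{W2}. In case c),
the two summands of $h$ are treated separately in \cite[(1.2)]{GL}. What
matters here is that, thanks to the weights, a single change of
coordinates normalizes both.

\num{1.4} \textbf{Corollary:} {\itshape For each $i$, the dimension of
$H^i_c(\A^n,\F(h))$ is the same for all geometric points $h$ of $S$.}

\pf Let $H$ be the universal polynomial on $S\times\A^n$. The projection
$\pi:S\times\PP^n\to S$ is locally acyclic for $j_!\F(H)$ by (B). Indeed,
this sheaf is lisse on $S\times\A^n$. Near a closed point at infinity,
(1.3) gives an \'etale $S$-morphism from an \'etale neighborhood to
$S\times\Spec K[y_0,\dots,y_{n-1}]$, under which the sheaf is pulled back
from the second factor. Hence $R^i\pi_*j_!\F(H)$ is lisse on the
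connected variety $S$. Its stalks are the groups in question, by proper
base change. $\Box$

\sect{2. Vanishing and purity.}

\num{2.1} For $c\in K$, let $\LL_c$ be the character of $I$ defined by
$\F(c/t)$. In the situation of (C) we have
\[
\Psi^i_x(\G\otimes\F(c/t))\simeq\Psi^i_x(\G)\otimes\LL_c,
\]
because $\F(c/t)$ comes from the base.

\num{2.2} \textbf{Lemma:} {\itshape Let $V$ be a finite-dimensional
representation of $I$ over $E$.
\begin{enumerate}
\item $(V\otimes\LL_c)^P=0$ for all but finitely many $c\in K$.
\item If $V\simeq V\otimes\LL_c$ for all $c\in K$, then $V=0$.
\end{enumerate}}

\pf For $c\neq0$ the function $c/t$ has a simple pole, so it is not of
the form $w^p-w$ in the fraction field of $K\{t\}$. Thus $\LL_c$ has
order $p$ and is non-trivial on $P$. As
$\LL_{c+c'}=\LL_c\otimes\LL_{c'}$, the restrictions of the $\LL_c$ to $P$
are pairwise distinct. At most $\dim V$ distinct characters of $P$ occur
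in $V$, which gives i). An isomorphism $V\to V\otimes\LL_c$ is an
invariant element of $\mathrm{End}(V)\otimes\LL_c$. Since $K$ is
infinite, ii) follows from i) applied to $\mathrm{End}(V)$. $\Box$

\num{2.3} \textbf{Proposition:} {\itshape The map
$j_!\F(f)\to Rj_*\F(f)$ is an isomorphism.}

\pf Let $\xi\in V_\infty$ be a closed point and put
$U=\PP^n_{(\xi)}-V_\infty$. We must show that $H^*(U,\F(f))=0$. Use the
chart of (1.2). For all but finitely many $c\in K$ the polynomial
$f+cx_n$ lies in $S$, and then (1.3), with $B$ a point, gives
\[
H^*(U,\F(f))\simeq H^*(U,\F(f+cx_n)).
\]
Now take nearby cycles for the function $t=1/x_n$ on this chart. By
(2.1),
\[
\Psi^i_\xi(\F(f+cx_n))\simeq\Psi^i_\xi(\F(f))\otimes\LL_c .
\]
By (2.2) i), for all but finitely many $c$ none of these representations
has non-zero $P$-invariants. For such $c$ we get $H^*(U,\F(f+cx_n))=0$
from (C). $\Box$

\num{2.4} \textbf{Corollary:} {\itshape $H^i_c(\A^n,\F(f))$ is zero for
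$i\neq n$, and is pure of weight $n$ for $i=n$.}

\pf By (2.3), the natural map $H^i_c(\A^n,\F(f))\to H^i(\A^n,\F(f))$ is
an isomorphism. It commutes with Frobenius, so both assertions follow
from (A). $\Box$

\sect{3. Critical points and computation of the dimension.}

\vspace{5mm}
\noindent We begin by counting critical points. The formula in the next
lemma is obtained in \cite[\S6]{AS3} by means of Poincar\'e series; here
it is read off from the normal form.

\num{3.1} \textbf{Lemma:} {\itshape For every $h\in S$, the subscheme of
$\A^n$ defined by $\partial h/\partial x_1,\dots,\partial h/\partial x_n$
is finite of length $M$.}

\pf Homogenize the $n$ partial derivatives to forms of degree $d-1$, and
let $Z\subset\PP^n$ be the subscheme they define. In the chart of (1.2)
around $\xi\in V_\infty$, the ideal of $Z$ is generated by the functions
$z_0^{d}\,x_n\partial h/\partial x_i$. In the coordinates $z_0$ and
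$w_i=x_i/x_n$ we have
\[
x_n\frac{\partial}{\partial x_i}=\frac{\partial}{\partial w_i}\quad(i<n),
\qquad
x_n\frac{\partial}{\partial x_n}=-z_0\frac{\partial}{\partial z_0}
-\sum_{i<n}w_i\frac{\partial}{\partial w_i}.
\]
So these vector fields form a basis of the module of vector fields
tangent to $V_\infty$. With the coordinates of (1.3), another basis is
$y_0\partial/\partial y_0$,
$\partial/\partial y_1,\dots,\partial/\partial y_{n-1}$. Therefore the
ideal of $Z$ in $\OO^h_{\PP^n,\xi}$ is
\[
J=\Big(y_0^{d+1}\frac{\partial N_\xi}{\partial y_0},\
y_0^{d}\frac{\partial N_\xi}{\partial y_1},\dots,
y_0^{d}\frac{\partial N_\xi}{\partial y_{n-1}}\Big).
\]
In cases a) and b) this is the unit ideal. In case c),
\[
J=\Big(d\cdot g+(d-1)y_0,\ \frac{\partial g}{\partial y_1},\dots,
\frac{\partial g}{\partial y_{n-1}}\Big)
=\Big(y_0,\ \frac{\partial g}{\partial y_1},\dots,
\frac{\partial g}{\partial y_{n-1}}\Big),
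\]
by Euler's relation $\delta g=\sum\alpha_iy_i\,\partial g/\partial y_i$
and because $p\nmid(d-1)\delta$. The colength of $J$ is thus the Milnor
number of $\xi$. It is finite, since $g\in J$ and the singularity is
isolated.

So $Z$ meets $V_\infty$ only at the $\xi_i$, which are isolated points of
$Z$ of length $\mu_i$. A component of $Z$ of positive dimension would
meet $V_\infty$, hence $Z$ is finite. By B\'ezout's theorem its length is
$(d-1)^n$, and the lemma follows. $\Box$

\num{3.2} \textbf{Lemma:} {\itshape Some $h\in S$ has exactly $M$
critical points in $\A^n$, all of them non-degenerate.}

\pf A critical point is non-degenerate precisely when it has length one
in the scheme of (3.1). So it suffices to find $h\in S$ without
degenerate critical points. If $d=2$, then $M\le1$ and any $h$ will do.
If $d\ge3$, then $W$ contains all polynomials of degree $\le2$. As $p$ is
odd, for each $x\in\A^n$ the gradient and the Hessian at $x$ give a linear
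surjection from $W$ onto the pairs formed by a vector and a symmetric
matrix. The $h$ having a degenerate critical point at $x$ therefore form
a subset of codimension $n+1$ in $W$. Hence the set of such pairs $(h,x)$
has dimension $\dim W-1$, and its image in $W$ does not contain $S$.
$\Box$

\num{3.3} \textbf{Proposition:} {\itshape $\dim H^n_c(\A^n,\F(f))=M$.}

\pf Take $h$ as in (3.2) and let $C$ be its set of critical points. Apply
(C) to the projection $t:Y=\A^1\times\PP^n\to\A^1$ and the sheaf
\[
\G=j_!\F(h/t^2)\quad\text{on }Y-Y_0 .
\]
Since $h/t^2$ is an $\bar\eta$-point of $S$, we obtain from (1.4)
\[
\dim H^n_c(\A^n,\F(f))=\dim H^n(\PP^n_{\bar\eta},\G)
=\dim H^n(\PP^n,R\Psi(\G)).\tag{$*$}
\]

Let $x\in\PP^n-C$ be a closed point and let $c\in K$. There is a
$T$-automorphism of $Y_{(x)}$ which preserves the divisor at infinity and
carries $h$ to $h+ct$. If $x\in V_\infty$, this is (1.3) with $B=\A^1$.
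If $x\in\A^n$, then $t$ and $h-h(x)$ are part of a regular system of
parameters, and we add $ct$ to the second of them and fix the others.
This automorphism carries $h/t^2$ to $h/t^2+c/t$. As it is defined over
$T$, it gives by (2.1) isomorphisms of representations of $I$
\[
\Psi^i_x(\G)\simeq\Psi^i_x(\G)\otimes\LL_c .
\]
By (2.2) ii), $\Psi^i_x(\G)=0$ for all $i$. So $R\Psi(\G)$ is supported on
the finite set $C$.

Now let $x\in C$. In local parameters $w_i$ at $x$, write
$h-h(x)=\sum a_{ij}w_iw_j$ with $(a_{ij})$ an invertible symmetric matrix
over $\OO^h_{\A^n,x}$. Since $p$ is odd, we can diagonalize this form and
take square roots of the diagonal entries (the Morse lemma). This gives
parameters $y_1,\dots,y_n$ with
\[
h=h(x)+Q(y),\qquad Q(y)=y_1^2+\dots+y_n^2 .
\]
The sheaf $\F(h(x)/t^2)$ becomes constant over $\bar\eta$. Hence
$\Psi^n_x(\G)$ has the same dimension as $\Psi^n_0(\F(Q/t^2))$. Call this
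dimension $m$; it does not depend on $f$, $h$ or $x$. Then $(*)$ becomes
\[
\dim H^n_c(\A^n,\F(f))=mM .
\]

To find $m$, apply this formula to $Q$ itself, which satisfies the
hypotheses of (0.3) with $d=2$, $s=0$ and $M=1$. The cohomology
$H^*_c(\A^1,\F(y^2))$ of the quadratic Gauss sum is one-dimensional and
lies in degree $1$ \cite[Sommes trig., \S3]{SGA45}. By the K\"unneth
formula, $m=\dim H^n_c(\A^n,\F(Q))=1$. $\Box$

\num{3.4} The cohomological assertions of (0.3) are (2.4) and (3.3). With
the trace formula of (0.1) they give the bound for $S(\psi,f)$, and the
theorem is proved.

\num{3.5} \textit{Remark:} Suppose, as in \cite{AS3}, that
$f=f_d+f_e+f_{e-1}+\cdots$ with $1\le e<d$, and replace $d-1$ by $e$ in
hypotheses ii) and iii) and in the definitions of $W$ and $S$. The normal
form in case c) becomes $y_0^{-d}g(y)+y_0^{-e}$. Sections 1 and 2 are
otherwise unchanged, and give vanishing and purity for all $p$ allowed by
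the new hypothesis iii). In (3.1) the generator $y_0$ of $J$ becomes
$y_0^{d-e}$. If $p$ is odd and $e\ge2$, section 3 then gives the
dimension $(d-1)^n-(d-e)\sum\mu_i$.

\end{document}
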